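\documentclass[aps,twocolumn,amsmath,amssymb,prl]{revtex4-1}
\usepackage{hyperref}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Thermodynamic Uncertainty Relations for Broken Time-Reversal
Symmetry beyond Linear Response}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a magnetic field, currents can be more precise than the thermodynamic
uncertainty relation (TUR) allows. Within linear response, the gain is
limited by the asymmetry index $s$ of the Onsager matrix. Here we show
that, in semiclassical ballistic conductors, this near-equilibrium
parameter constrains every combination of currents at arbitrary bias: the
product of dissipation and squared relative uncertainty is at least
$2/(1+2s)^2$. We also obtain a variational formula for the optimal bound
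for $N$ terminals. This bound is at least $2\pi^2/(N+3)^2$ and, for every
$N\geq3$, lies strictly below its linear-response value $2\sin^2(\pi/N)$.
A particle-hole decomposition carries both results over to degenerate
fermions, with a correction set by the entropy production per unit current.
\end{abstract}

\maketitle

{\em Introduction}.---
Keeping a current steady costs entropy. For Markov jump processes with
local detailed balance, the {\em thermodynamic uncertainty relation} (TUR)
makes this statement quantitative \cite{Barato,Gingrich}. If $J\neq0$ and
$D$ are the long-time mean and variance per unit time of an integrated
current, and $\sigma$ is the rate of entropy production, then the
uncertainty product $\Q\equiv\sigma D/J^2$ is at least $2$. This relation
rests on time-reversal symmetry and can fail in a magnetic field
\cite{BHS}.

Macieszczak, Brandner, and Garrahan \cite{MBG} determined the extent of
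this failure in {\em linear response} (LR). For any combination
$J_\bc=\sum_\alpha c_\alpha J_\alpha$ of basis currents, they found
\begin{equation}\label{LR}
\Q_\bc\geq 2/(1+s_\LL^2)\geq 2\sin^2(\pi/N).
\end{equation}
Here, $s_\LL$ is the asymmetry index of the Onsager matrix $\LL$, and the
second inequality applies to ballistic conductors with $N$ terminals
\cite{BS13}. They left open the problem of finding a general TUR for such
conductors beyond LR. They also observed that the bound $2\sin^2(\pi/N)$
can be broken at finite bias for $N=3$, and suggested that it might survive
for chiral conductors with $N\geq4$.

The known finite-bias relations fall into two groups. The first concerns
the current in a single lead. For classical particles, this current obeys
$\Q\geq\psi^*\simeq0.896$ \cite{BHS}, and quantum versions exist for
particle and heat currents \cite{Potanina,BS25,Palmqvist,Acciai}. These
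bounds do not extend to combinations of currents, whose fluctuations can
cancel. The second group allows for general currents but involves other
quantities, namely the statistics of the time-reversed experiment
\cite{Proesmans,Potts,Sammartino} or a forward-backward entropy that
differs from the thermodynamic one in a magnetic field \cite{Tesser}.
Neither group provides a counterpart of \eqref{LR}.

In this Letter, we derive such a counterpart for ballistic transport. In
the semiclassical regime, we show that
\begin{equation}\label{main}
\Q_\bc\geq 2/(1+2s_\LL)^2
\end{equation}
for any $\bc$ and {\em arbitrary} chemical potentials, where $s_\LL$ is
still the index of the LR Onsager matrix. We then identify the largest
constant $\Q^*_N$ such that $\Q_\bc\geq\Q_N^*$ for all semiclassical
$N$-terminal conductors, and prove that, for $N\geq3$,
\begin{equation}\label{mainN}
2\pi^2/(N+3)^2\leq\Q_N^*<2\sin^2(\pi/N).
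\end{equation}
Thus, the LR bound fails for every $N\geq3$, but the ratio of the true
bound to the LR one tends to $1$ for large $N$. Finally, we extend both
results to fermions with arbitrary degeneracy. Auxiliary inequalities are
proven in the Supplemental Material (SM) below.

\smallskip
{\em Bounds at arbitrary bias}.---
Consider noninteracting particles that are scattered elastically between
$N$ reservoirs with chemical potentials $\mu_\alpha$ and temperatures
$T_\alpha$. We use units with $h=k_{\rm B}=1$. The transmission
coefficients $\TC^{\alpha\beta}_E\geq0$ from lead $\beta$ to lead $\alpha$,
summed over channels, obey at each energy $E$ the sum rule
\begin{equation}\label{sum}
\textstyle\sum_\beta\TC^{\alpha\beta}=\sum_\beta\TC^{\beta\alpha}.
\end{equation}
For any such matrix, real weights $c_\alpha$, and occupations $u_\alpha>0$,
we define
\begin{align}
J[c,u]&\equiv\textstyle\sum_{\alpha\beta}\TC^{\alpha\beta}
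 u_\beta(c_\beta-c_\alpha),\nonumber\\
D[c,u]&\equiv\textstyle\sum_{\alpha\beta}\TC^{\alpha\beta}
 u_\beta(c_\beta-c_\alpha)^2,\label{JDs}\\
\sigma[u]&\equiv J[\ln u,u]=\textstyle\sum_{\alpha\beta}
 \TC^{\alpha\beta}k(u_\beta,u_\alpha),\nonumber
\end{align}
where $k(x,y)\equiv x\ln(x/y)-x+y\geq0$ and the last equality uses
\eqref{sum}. In the semiclassical regime, transfers between leads are
independent Poisson events. Then $J_\bc$, $D_\bc$, and $\sigma$ are the
energy integrals of \eqref{JDs} with
$u_\alpha=e^{(\mu_\alpha-E)/T_\alpha}$ \cite{BHS,MBG}. This description is
exact for classical particles and holds for quantum ones to leading order
in the fugacities.

At uniform temperature $T$ and for energy-independent weights, the
integrals are again of the form \eqref{JDs}, with
$u_\alpha=e^{(\mu_\alpha-\mu)/T}$ and
$\TC^{\alpha\beta}=\int dE\,\TC_E^{\alpha\beta}e^{(\mu-E)/T}$, where $\mu$
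is a reference potential. The Onsager matrix is
$L_{\alpha\beta}=\delta_{\alpha\beta}\sum_\gamma\TC^{\alpha\gamma}
-\TC^{\alpha\beta}$. Its asymmetry index $s_\LL$ is the smallest $s$ such
that $|{\rm Im}\,z^\dagger\LL z|\leq s\,{\rm Re}\,z^\dagger\LL z$ for all
complex vectors $z$ \cite{BS13}. By \eqref{sum}, this condition reads
\begin{equation}\label{sector}
\Bigl|\sum_{\alpha\beta}\TC^{\alpha\beta}\,{\rm Im}(z_\alpha^*z_\beta)\Bigr|
\leq\frac s2\sum_{\alpha\beta}\TC^{\alpha\beta}|z_\alpha-z_\beta|^2 .
\end{equation}

{\em (i) Bound by the asymmetry index}:
The LR bound corresponds to building the real and imaginary parts of $z$
from the affinities and the weights. Since \eqref{sector} holds for every
$z$, we may instead encode the occupations in the modulus and the weights
in the phase,
\begin{equation}\label{z}
z_\alpha=\sqrt{u_\alpha}\,e^{itc_\alpha},\qquad t\in\mathbb{R},
\end{equation}
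in the manner of Madelung's representation of a wave function. For each
pair of leads, let $r\equiv\sqrt{u_\alpha/u_\beta}$ and
$\phi\equiv t(c_\beta-c_\alpha)$, and write
$\{X\}\equiv\sum_{\alpha\beta}\TC^{\alpha\beta}u_\beta X$. Then
\begin{equation}
tJ=\{\phi\},\qquad t^2D=\{\phi^2\},\qquad\sigma=\{w(r)\},
\end{equation}
where $w(r)\equiv r^2-1-2\ln r$, while \eqref{sector} implies
\begin{equation}\label{sector2}
\{r\sin\phi\}\leq\tfrac s2\{|1-re^{i\phi}|^2\}.
\end{equation}
In SM1 we prove that, for all $r>0$ and real $\phi$,
\begin{align}
\phi-r\sin\phi&\leq\tfrac14w(r)+\tfrac12\phi^2,\label{A}\\
\tfrac12|1-re^{i\phi}|^2&\leq\tfrac23w(r)+\tfrac23\phi^2.\label{B}
\end{align}
Combining \eqref{sector2}--\eqref{B} gives
\begin{equation}
tJ\leq\bigl(\tfrac14+\tfrac23s\bigr)\sigma
 +\bigl(\tfrac12+\tfrac23s\bigr)t^2D
\end{equation}
for every $t$. As in Ref.~\cite{BHS}, a TUR follows from the discriminant
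of this quadratic inequality,
\begin{equation}\label{fine}
\frac{\sigma D}{J^2}\geq\frac{2}{(1+4s/3)(1+8s/3)}\geq\frac2{(1+2s)^2}.
\end{equation}
This proves \eqref{main}. For $s_\LL\leq0.24$, it also improves on the
single-lead bound $\psi^*$.

By the Cauchy-Schwarz inequality, a relation $qJ^2\leq\sigma D$ with fixed
$q$ is preserved when contributions to $J$, $\sigma$, and $D$ are summed or
integrated. We call this property {\em additivity}. Applying \eqref{fine}
at each energy thus extends \eqref{main} to unequal temperatures and to
energy-dependent weights, which include heat currents. In this case,
$s_\LL$ is replaced by $s_*\equiv\sup_Es_E$, where $s_E$ is the index
defined by \eqref{sector} for $\TC_E$.

{\em (ii) Tightness}:
For $s_\LL=0$, \eqref{main} is the standard TUR. For general $s_\LL$, the
first bound in \eqref{LR} is attained near equilibrium \cite{MBG}. Since
$(1+2s)^2\leq5(1+s^2)$, our bound is within a factor of $5$ of the smallest
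uncertainty product of any given isothermal conductor. Moreover, a term
linear in $s_\LL$ is unavoidable. In SM2 we construct conductors with
$\Q_\bc<2-0.4\,s_\LL$ for arbitrarily small $s_\LL$. Weak symmetry breaking
can therefore improve precision at first order, whereas in LR it does so
only at second order.

\smallskip
{\em Chiral conductors and the optimal bound}.---
We now look for the best bound that depends only on $N$. Consider the
chiral ring $\TC^{\alpha\beta}=\delta_{\alpha,\beta-1}$ with periodic
indices, which describes quantum Hall edge states or classical skipping
orbits \cite{MBG,BHS}. The increments $d_\alpha\equiv c_\alpha-c_{\alpha-1}$
are arbitrary except that they sum to zero. Hence,
$J=\sum_\alpha(u_\alpha-\lambda)d_\alpha$ for any $\lambda$, and
\begin{equation}\label{lambda}
J^2/D\leq\textstyle\sum_\alpha(u_\alpha-\lambda)^2/u_\alpha .
\end{equation}
Equality holds for $\lambda=N/\sum_\alpha u_\alpha^{-1}$ and
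$d_\alpha=1-\lambda/u_\alpha$. The infimum of the uncertainty product on
the ring is therefore
\begin{equation}\label{var}
\Q^*_N=\inf_u\frac{\sum_\alpha u_\alpha\ln(u_\alpha/u_{\alpha-1})}
{\sum_\alpha u_\alpha-N^2/\sum_\alpha u_\alpha^{-1}},
\end{equation}
where $u$ runs over nonconstant positive vectors.

No other conductor does better. By \eqref{sum}, the off-diagonal part of
$\TC$ is a circulation on the set of leads, and so is a nonnegative
combination of rings of length $n\leq N$. This standard decomposition was
applied to single-lead heat currents in Ref.~\cite{Acciai}. Repeating a
terminal with the same $u_\alpha$ and $c_\alpha$ lengthens a ring without
changing \eqref{JDs}, so that $\Q_n^*\geq\Q_N^*$. Additivity then yields
$\Q_\bc\geq\Q_N^*$ for any transmission coefficients, chemical potentials,
temperatures, and weights.

{\em (a) Breakdown of the LR bound}:
For $N=3$, the choice $u=(2,2,1)$ gives $\Q_3^*\leq2\ln2<3/2$. For $N=4$,
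the choice $u=(1,4,8,8)$ gives
\begin{equation}
\Q_4^*\leq\tfrac{39}{31}\ln2\simeq0.872<1 .
\end{equation}
For $N\geq5$, we show in SM3 that the profile
\begin{equation}\label{profile}
u_\alpha=1+2\epsilon\cos\alpha\theta+2\gamma\epsilon^2\sin2\alpha\theta,
\end{equation}
with $\theta=2\pi/N$ and $\gamma=\frac14\sin\theta$, beats
$2\sin^2(\pi/N)$ for all sufficiently small $\epsilon>0$. The second
harmonic makes the profile rise more slowly than it falls. This skewness is
absent from the sinusoidal bias profiles examined in Ref.~\cite{MBG}.

{\em (b) Lower bound}:
For smooth profiles $u=v^2$ and large $N$, \eqref{var} formally leads to
the inequality $4\av{v'^2}\geq\av{v^2}-1/\av{v^{-2}}$ of Exner, Harrell,
and Loss for averages of positive $2\pi$-periodic functions
\cite{EHL,DELL}, which suggests $\Q^*_N\simeq2\pi^2/N^2$. This limit is not
controlled, because neighboring occupations can differ by arbitrarily large
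factors. In SM3 we treat the discrete problem directly and obtain the lower
bound in \eqref{mainN} for every $N$.

\smallskip
{\em Beyond the semiclassical regime}.---
For fermions, Pauli blocking can make $\Q_\bc$ arbitrarily small even
without a magnetic field \cite{BHS}, so a correction is necessary. Let
$f_\alpha$ be the Fermi functions and $\bar f_\alpha\equiv1-f_\alpha$.
Because $J[c,1]=0$, the contributions of the energy $E$ to the current and
the entropy production are
\begin{equation}\label{sE}
J_E=J[c,f],\quad
\sigma_E=J[\ln(f/\bar f),f]=\sigma[f]+\sigma[\bar f].
\end{equation}
The noise is the energy integral of
$D_E=\sum_{ij}|A_{ij}|^2f_i\bar f_j$ \cite{Buttiker}. Here, $i,j$ label
channels, $A=C-S^\dagger CS$, $S$ is the unitary scattering matrix, and $C$
is the diagonal matrix of weights. Since $A$ is Hermitian,
$f_i\bar f_j+f_j\bar f_i\geq f_i\bar f_i+f_j\bar f_j$, and
$(A^2)_{jj}=\sum_i|S_{ij}|^2(c_j-c_i)^2$, the noise is at least its thermal
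part,
\begin{equation}\label{th}
D_E\geq D_E^{\rm th}\equiv D[c,f\bar f].
\end{equation}
Products of vectors are taken componentwise. From the results above,
$qJ[c,u]^2\leq\sigma[u]D[c,u]$ at each energy, for all $c$ and $u$, with
\begin{equation}\label{q}
q\equiv\max\bigl[2/(1+2s_*)^2,\;\Q_N^*\bigr].
\end{equation}

{\em (i) Particle-hole decomposition}:
Splitting the weights as $c=c\bar f+cf$ turns the fermionic current into
the difference of two semiclassical ones, carried by particles and holes,
\begin{equation}\label{ph}
J_E=J[c\bar f,f]-J[cf,\bar f].
\end{equation}
Their rates of entropy production add up to $\sigma_E$ by \eqref{sE}. With
$d\equiv c_\beta-c_\alpha$ and $m\equiv c_\alpha(f_\beta-f_\alpha)$, the
increments of the new weights are $\bar f_\beta d-m$ and $f_\beta d+m$. In
the sum of the two variances the cross terms cancel,
\begin{equation}
f_\beta(\bar f_\beta d-m)^2+\bar f_\beta(f_\beta d+m)^2
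=f_\beta\bar f_\beta d^2+m^2 .
\end{equation}
Let $\Delta$ be the supremum of $|c_\alpha-c_\beta|$ over leads and
energies. A uniform shift of $c$ leaves $J_E$ and $D_E$ unchanged, so we
may take $|c_\alpha|\leq\Delta/2$. Pinsker's inequality,
$k(f_\beta,f_\alpha)+k(\bar f_\beta,\bar f_\alpha)\geq2(f_\beta-f_\alpha)^2$,
then gives
\begin{equation}
D[c\bar f,f]+D[cf,\bar f]\leq D_E+\Delta^2\sigma_E/8 .
\end{equation}
Using additivity for \eqref{ph} and for the energy integral, we arrive at
\begin{equation}\label{fermi}
\Q_\bc\geq q-\frac18\Bigl(\frac{\Delta\,\sigma}{J_\bc}\Bigr)^2 .
\end{equation}
This relation holds for any scattering matrix and any chemical and thermal
bias. For the particle current in a single lead, where $\Delta=1$,
Potanina {\em et al.} \cite{Potanina} found a correction of the same form
with $1/2$ in place of $1/8$. For that current and $s_*=0$, the relation
$\Q\geq(\sigma/J)/\sinh(\sigma/2J)$ of Brandner and Saito \cite{BS25}
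remains stronger than \eqref{fermi}. The advance in \eqref{fermi} is that
it covers all combinations of currents with broken time-reversal symmetry.

One such combination is the power $P=-\sum_\alpha\mu_\alpha J_\alpha$ of a
multiterminal engine working between temperatures $T_h>T_c$. With
efficiency $\eta$, Carnot value $\eta_{\rm C}$, and
$y\equiv\eta_{\rm C}/\eta-1$, we have $\sigma=yP/T_c$ and hence
\begin{equation}
\frac{yD_P}{T_cP}\geq q-\frac18\Bigl(\frac{y\,\Delta\mu}{T_c}\Bigr)^2,
\end{equation}
where $\Delta\mu\equiv\max_{\alpha\beta}|\mu_\alpha-\mu_\beta|$. This
extends the trade-off between power, efficiency, and constancy
\cite{Pietzonka,MBG} to such engines at finite bias in a magnetic field.

{\em (ii) Large bias}:
The right-hand side of \eqref{fermi} can become negative. At uniform
temperature, a complementary bound stays positive. In SM4 we show that
\begin{equation}\label{cosh}
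\Q_\bc\geq q/\cosh^2(\FF/4),\qquad\FF\equiv\Delta\mu/T .
\end{equation}
The exponential rate of decay is optimal, since a narrow two-terminal
energy filter reaches $\Q=\FF/\sinh(\FF/2)$ \cite{BHS}.

Our results are restricted to ballistic transport, while the first
inequality in \eqref{LR} holds for general systems near equilibrium.
Whether the substitution \eqref{z} has an analog for periodically driven
machines is open, as are the optimal function of $s_\LL$ in \eqref{main}
and a closed form for \eqref{var}.

\section*{Supplemental Material}

\section{SM1: Two Elementary Inequalities}

In both cases, the difference of the two sides is strictly convex in $r$.
We minimize it at fixed $\phi$, note that the minimum vanishes at $\phi=0$,
and show that it grows with $|\phi|$.

\subsection{A. Proof of Eq.~\eqref{A}}

The function $w(r)/4+\phi^2/2-\phi+r\sin\phi$ is minimal at
$r_*=\sqrt{1+\sin^2\phi}-\sin\phi$. Its minimum $G(\phi)$ obeys $G(0)=0$
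and
\begin{align}
G'&=\phi-1+r_*\cos\phi\nonumber\\
&=p(\phi)-1+\cos\phi\,\sqrt{1+\sin^2\phi},
\end{align}
where $p(\phi)\equiv\phi-\sin\phi\cos\phi$ is increasing. The last term has
modulus $\sqrt{1-\sin^4\phi}\leq1$. Hence, $G'\leq0$ for $\phi\leq0$ and
$G'\geq\pi-2$ for $\phi\geq\pi$. On $[0,\pi/2]$, we have
$G'\geq p-\sin^4\phi$, which vanishes at $0$ and has derivative
$2\sin^2\phi\,(1-\sin2\phi)\geq0$. On $[\pi/2,\pi]$, we have $r_*\leq1$ and
$\cos\phi\leq0$, so that $G'\geq\phi-1+\cos\phi\geq0$. Thus, $G\geq0$.

\subsection{B. Proof of Eq.~\eqref{B}}

The inequality is equivalent to
\begin{equation}
r^2-7-8\ln r+6r\cos\phi+4\phi^2\geq0,
\end{equation}
and it suffices to consider $0\leq\phi\leq\pi$. The minimizer $r_*$ is the
positive root of $r^2+3r\cos\phi-4$. The minimum vanishes at $\phi=0$ and
has derivative $8\phi-6r_*\sin\phi$. With $X\equiv\sin\phi/\phi$, this
derivative is nonnegative on $(0,\pi)$ if $r_*\leq4/(3X)$, that is, if
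\begin{equation}\label{X}
X(X-\cos\phi)\leq4/9 .
\end{equation}
For $\phi\leq\pi/2$, we use $\cos\phi\leq X\leq(2+\cos\phi)/3$, where the
upper bound is the classical Cusa-Huygens inequality. The left-hand side of
\eqref{X} is then at most $\frac29(2+\cos\phi)(1-\cos\phi)\leq\frac49$. For
$\phi\geq\pi/2$, let $t\equiv-\cos\phi$, so that $0\leq t\leq\phi-\pi/2$.
Then
\begin{align}
&\phi^2\bigl[\tfrac49-X(X+t)\bigr]\geq\tfrac49\phi^2-\phi t+t^2-1\\
&\quad=\tfrac7{16}(\phi-t)^2+\tfrac1{144}(\phi-9t)^2-1
\geq\tfrac{7\pi^2}{64}-1>0.\nonumber
\end{align}

\section{SM2: Weakly Broken Time-Reversal Symmetry}

Take a chiral ring of three terminals with transmission $\epsilon$. In
addition, join each pair of these terminals by a chain of $n$ links, through
$n-1$ further terminals, with transmission $n$ in both directions on each
link. The overall scale of $\TC$ is irrelevant.

Let $Z\equiv|z_1-z_2|^2+|z_2-z_3|^2+|z_3-z_1|^2$. The chains contribute at
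least $Z$ to ${\rm Re}\,z^\dagger\LL z$, with equality for linear
interpolation, and nothing to the imaginary part. The ring contributes
$\epsilon Z/2$ to the real part and has index $\cot(\pi/3)$. Therefore,
$s_\LL=\epsilon/[\sqrt3(2+\epsilon)]$ for every $n$.

Set $u=(1,2,4)$ on the ring, interpolate $\ln u$ linearly along the chains,
and choose $c=\ln u$, so that $J=\sigma$. The ring contributes
$4\epsilon\ln2$ to $\sigma$ and $10\epsilon\ln^22$ to $D$. A chain with end
values $u$ and $u'$ contributes $(u-u')\ln(u/u')$ to $\sigma$, and twice
this amount to $D$ as $n\to\infty$. The three chains thus add $9\ln2$ to
$\sigma$, and
\begin{equation}
\lim_{n\to\infty}\Q_\bc=2-\frac{(8-10\ln2)\,\epsilon}{9+4\epsilon}.
\end{equation}
Since $2\sqrt3\,(8-10\ln2)/9>0.41$, we have $\Q_\bc<2-0.4\,s_\LL$ for every
sufficiently small $\epsilon>0$ once $n$ is large enough.

\section{SM3: Chiral Ring}

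We denote the numerator and denominator of \eqref{var} by $\sigma$ and
$\Pi$.

\subsection{A. Violation of the linear-response bound}

Let $N\geq5$ and $q_0\equiv1-\cos\theta=2\sin^2(\pi/N)$. For the profile
\eqref{profile}, set $x_\alpha\equiv u_\alpha-1$ and
$y_\alpha\equiv x_\alpha-x_{\alpha+1}$, and let $\av{\cdot}$ be the average
over $\alpha$. Then $\sigma/N=\av{y\ln(1+x)}$ and
$\Pi/N=1-1/\av{(1+x)^{-1}}$. Up to $\mathcal O(\epsilon^5)$,
\begin{align}
\sigma/N&=\av{yx}-\tfrac12\av{yx^2}+\tfrac13\av{yx^3},\\
\Pi/N&=\av{x^2}-\av{x^3}+\av{x^4}-\av{x^2}^2 .\nonumber
\end{align}
To this order, only the harmonics $e^{ij\alpha\theta}$ with $|j|\leq4$
occur, and those with $j\neq0$ average to zero. We find $\av{x^3}=0$ and
\begin{align}
\av{x^2}&=2\epsilon^2+2\gamma^2\epsilon^4,\qquad\av{x^4}=6\epsilon^4,
\nonumber\\
\av{yx}&=2q_0\epsilon^2+2\gamma^2(1-\cos2\theta)\epsilon^4,\\
\av{yx^2}&=4q_0\gamma\epsilon^4\sin\theta,\qquad\av{yx^3}=6q_0\epsilon^4 .
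\nonumber
\end{align}
Consequently,
\begin{equation}
\frac{\sigma-q_0\Pi}{N}=2q_0\gamma\epsilon^4
\bigl[\gamma(1+2\cos\theta)-\sin\theta\bigr]+\mathcal O(\epsilon^5),
\end{equation}
which is negative for $\gamma=\frac14\sin\theta$ and small $\epsilon>0$.

\subsection{B. Lower bound}

We regard $v_\alpha\equiv\sqrt{u_\alpha}$ as a closed path and compare its
action, step by step, with that of a continuous oscillator.

{\bf 1. Cost of a step.}
Define $g_+(x)\equiv4+2/(3x+1)$ and
\begin{equation}
g_-(x)\equiv\begin{cases}16x/5,&0\leq x\leq5/6,\\
4-2/(3x-1),&x\geq5/6.\end{cases}
\end{equation}
Since $g_+$ decreases, and $g_-$ is concave with $g_-(0)=0$, both ratios
$g_\pm(x)/x$ are nonincreasing. Hence, $\nu g_\pm(\xi/\nu)$ is
nondecreasing in $\nu$. We claim that, for a step from $v'>0$ to $v>0$
covering the interval $I$, and any $\nu>0$,
\begin{equation}\label{step}
k(v^2,v'^2)+2\nu^2\geq\int_I\nu g_\pm(\xi/\nu)\,d\xi,
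\end{equation}
with $g_+$ if $v>v'$ and $g_-$ if $v<v'$. By scaling, we may set $\nu=1$.
We write $\delta\equiv|v-v'|$ and use
\begin{equation}\label{kint}
k\equiv k(v^2,v'^2)=\int_I\frac{2|\xi^2-v^2|}{\xi}\,d\xi .
\end{equation}

{\bf 2. Ascending steps.}
For $v>v'$, \eqref{kint} gives $k=2\delta^2+2\int_I(v-\xi)^2d\xi/\xi$. Both
$(v-\xi)^2$ and $1/\xi$ decrease on $I$. By Chebyshev's integral
inequality, replacing $(v-\xi)^2$ by its mean $\delta^2/3$ can only lower
the integral, so that
\begin{equation}
k+2-4\delta\geq2\int_I\Bigl[\frac{(1-\delta)^2}{\delta}
+\frac{\delta^2}{3\xi}\Bigr]d\xi .
\end{equation}
The bracket is at least $1/(3\xi)$ for $\delta\geq1$. For $\delta<1$, it is
at least $1/(3\xi+\delta)$ by the Cauchy-Schwarz inequality. In both cases
it exceeds $1/(3\xi+1)$, which proves \eqref{step}.

{\bf 3. Descending steps.}
For $v<v'$, we must show that
\begin{equation}
R(v,v')\equiv\int_v^{v'}\Bigl[g_-(\xi)-\frac{2(\xi^2-v^2)}{\xi}\Bigr]d\xi
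\leq2 .
\end{equation}
First, let $v\geq5/6$. The integrand is negative for $\xi\geq v+2$, so we
may assume $\delta\leq2$. For $r\geq1$, we have the Pad\'e bound
$\ln r\leq(r-1)(r+5)/(4r+2)$, since the difference vanishes at $r=1$ and
has derivative $(r-1)^3/[r(2r+1)^2]$. Inserting it into $k=v^2w(v'/v)$
yields
\begin{equation}
k\geq2\delta^2/\tau\geq4\delta-2\tau,\qquad
\tau\equiv1+\delta/(3v+\delta).
\end{equation}
By Jensen's inequality and $\delta\leq2$,
\begin{equation}
\int_v^{v'}\frac{d\xi}{3\xi-1}\geq\frac{\delta}{3v+3\delta/2-1}\geq\tau-1 .
\end{equation}
Together, these estimates give $R\leq2$.

Now let $v<5/6$. If $v'\leq12v/5$, then $v'\leq2$ and
$g_-(v')/v'\geq g_-(2)/2=9/5>2(1-v^2/v'^2)$, so that $\partial_{v'}R>0$. If
$v'\geq12v/5$, then $\partial_vR=v[4\ln(v'/v)-16/5]>0$. We raise $v'$ in
the first case and $v$ in the second, until $v=5/6$ or $v'=12v/5$. In the
latter event, we follow the line $v'=12v/5$ up to $v=5/6$. Since $R$ only
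grows along the way, the previous estimate gives $R\leq2$.

{\bf 4. Sum over the ring.}
Let $a\equiv\min_\alpha v_\alpha<b\equiv\max_\alpha v_\alpha$,
$q_1\equiv2\pi^2/(N+3)^2$, and $V_0\equiv q_1(b-a)^2$. The function
\begin{align}
V(\xi)&\equiv V_0-q_1(\xi-ab/\xi)^2\nonumber\\
&=q_1(b^2-\xi^2)(\xi^2-a^2)/\xi^2
\end{align}
rises from $0$ at $a$ to $V_0$ at $\sqrt{ab}$ and falls back to $0$ at $b$.
Choosing $\lambda=ab$ in \eqref{lambda} gives
$q_1\Pi\leq NV_0-\sum_\alpha V(v_\alpha)$. To prove $\sigma\geq q_1\Pi$, it
therefore suffices to show that
\begin{equation}\label{action}
\mathcal A\equiv\sum_\alpha\bigl[k(v_\alpha^2,v_{\alpha-1}^2)
+V(v_\alpha)\bigr]\geq NV_0 .
\end{equation}

Follow the ring from a minimum of $v$ to a maximum, and on to the same
minimum. On the first arc, keep only the steps that reach a new highest
value, and on the second arc, only those that reach a new lowest value. The
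discarded terms of $\mathcal A$ are nonnegative. Moving the starting point
of each retained step to the previous record can only lower $k$, by
\eqref{kint}. The steps of each arc then partition $[a,b]$.

Next, replace $V(v_\alpha)$ by the maximum of $V$ on the interval $I$ of
the step. The increase is at most the amount by which $V$ falls along that
step, and these amounts sum to $V_0$ on each arc. We apply \eqref{step}
with $2\nu^2=\max_IV$ and then lower $\nu$ to
$\nu_\xi\equiv\sqrt{V(\xi)/2}$ under the integral. This gives
\begin{equation}\label{A2}
\mathcal A+2V_0\geq\int_a^b\nu_\xi\bigl[8-e(\xi/\nu_\xi)\bigr]d\xi,
\end{equation}
where $e\equiv8-g_+-g_-$. The first term is
\begin{align}
\int_a^b8\nu_\xi\,d\xi
&=\frac{8\pi}{N+3}\int_a^b\sqrt{(b^2-\xi^2)(\xi^2-a^2)}\,\frac{d\xi}\xi
\nonumber\\
&=\frac{8\pi}{N+3}\,\frac\pi4(b-a)^2=(N+3)V_0 .
\end{align}
The ratio $e(x)/x$ equals $2/x+6/(3x+1)-16/5$ for $x\leq5/6$ and
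$4/[x(9x^2-1)]$ beyond, so it is positive and decreasing. We may therefore
bound the second term by raising $\nu_\xi$ to $\sqrt{V_0/2}$ and extending
the range of integration,
\begin{align}
\int_a^b\nu_\xi\,e(\xi/\nu_\xi)\,d\xi
&\leq\frac{V_0}2\int_0^\infty e(x)\,dx\nonumber\\
&=V_0\Bigl(\frac{10}9-\frac13\ln\frac32\Bigr)<V_0 .
\end{align}
Inserting both results into \eqref{A2} proves \eqref{action}, and hence the
lower bound in \eqref{mainN}.

\section{SM4: Fermions at Large Bias}

At fixed $E$, the variables $x_\alpha\equiv(\mu_\alpha-E)/T$ span an
interval of length $\FF$ with midpoint $x_0$. We introduce the positive
affine function $u(y)\equiv e^{-x_0}y+e^{x_0}(1-y)$ on $[0,1]$. Its slope
$\kappa=-2\sinh x_0$ vanishes at a single energy, which does not affect the
integrals. For $y=1/(1+e^{-x})$,
\begin{equation}
\frac{u(y)}{y(1-y)}=2\cosh x_0+2\cosh(x-x_0).
\end{equation}
For $|x-x_0|\leq\FF/2$, this ratio lies between
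$\rho_-\equiv2\cosh x_0+2$ and $\rho_+\equiv2\cosh x_0+2\cosh(\FF/2)$, and
$\rho_+/\rho_-\leq\cosh^2(\FF/4)$.

Set $u_\alpha\equiv u(f_\alpha)$. Then $J[c,u]=\kappa J_E$, and
$D[c,u]\leq\rho_+D_E$ by \eqref{th}. Moreover,
\begin{align}
k(u_\beta,u_\alpha)&=\kappa^2\int_{f_\alpha}^{f_\beta}
\frac{f_\beta-y}{u(y)}\,dy
\leq\frac{\kappa^2}{\rho_-}\int_{f_\alpha}^{f_\beta}
\frac{f_\beta-y}{y(1-y)}\,dy\nonumber\\
&=\frac{\kappa^2}{\rho_-}
\bigl[k(f_\beta,f_\alpha)+k(\bar f_\beta,\bar f_\alpha)\bigr],
\end{align}
so that $\sigma[u]\leq\kappa^2\sigma_E/\rho_-$. The relation
$qJ[c,u]^2\leq\sigma[u]D[c,u]$ now gives
$qJ_E^2\leq\cosh^2(\FF/4)\,\sigma_ED_E$, and additivity yields
\eqref{cosh}.

\end{document}
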